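\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\CP}{\mathit{CP}}
\newcommand{\Po}{\mathit{Po}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ind}[1]{\mathbf{1}_{[#1]}}

\title{A short proof, without couplings, of the Boutsikas--Vaggelatou
compound Poisson error estimate for sums of locally dependent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a sum of non-negative, integer-valued random variables, each a
function of $k$ consecutive terms of an independent sequence. Boutsikas and
Vaggelatou (2010) bounded its total variation distance from a compound Poisson
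distribution by an expression that involves the smoothness of the latter. We
give a short, self-contained proof of their theorem. It uses generating
functions, and the subtraction of one term with mean zero takes the place of
their coupling constructions. The same argument covers every $k$-dependent
sequence, needs no smallness condition and gives a slightly smaller constant.
Success runs serve as an example.
\end{abstract}

\section{Introduction and overview}\label{sec1}

Suppose that the random variables $X_1,\ldots,X_n$ take values in
$\mathbb{Z}_+$, that each of them vanishes with high probability and that only
nearby ones are dependent. Their sum is then approximately compound Poisson,
and one would like an explicit bound for the error. Many such bounds come from
the Stein--Chen method (see Barbour, Chen and Loh (1992) and Barbour and
Chryssaphinou (2001)). The subject as a whole is surveyed by
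\v{C}ekanavi\v{c}ius and Novak (2022).

Boutsikas and Vaggelatou (2010), cited below as BV, obtained a bound whose main
term carries the \emph{smoothness factor} $\|\Delta^2f\|_1$, the $L_1$-norm of
the second difference of the approximating probability function. Their main
result, Theorem 11, concerns summands of the form
\begin{equation}\label{block}
X_i=h_i(Z_i,\ldots,Z_{i+k-1}),\qquad Z_1,Z_2,\ldots\ \text{independent},
\end{equation}
and their Theorem 9 treats independent summands. The proof of Theorem 11, which
is the only one we know of, combines Lindeberg's method with four tools: a
smoothing inequality obtained by Abel summation, the coupling inequality of
Boutsikas (2006), a deconvolution inequality derived from it, and a conditional
maximal coupling. At each step, two coupled variables are constructed and their
independence from the remaining variables has to be established.

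The aim of this paper is to prove the same theorem by a direct calculation. We
write each Lindeberg difference as the expectation of a random power series and
subtract a term with mean zero. What remains contains a factor, given in
\eqref{R} below, that involves only the last $k$ summands and is small in mean
norm. The theorem then follows from the triangle inequality and
$\|ab\|\le\|a\|\,\|b\|$. No coupling is constructed and no approximation result
is quoted. Since the $Z_i$ never enter, assumption \eqref{block} can be relaxed
to $k$-dependence. The restriction that BV place on the probabilities
$P(X_i\ne0)$ also disappears.

Several ingredients are borrowed. The Lindeberg decomposition and the choice of
blocks are those of BV. The use of the convolution algebra and its exponential
for independent summands goes back to Le Cam (1960); see also Deheuvels and
Pfeifer (1986). Multiplication by the inverse of a compound Poisson law belongs
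to the method of Kerstan (1964); see Roos (2017). For dependent summands,
products of factors $\e^{\mathrm{i}tX_j}-1$ underlie the method of Heinrich
(1982), from which \v{C}ekanavi\v{c}ius and Vellaisamy (2015) derive total
variation bounds of a different form, with unspecified constants. Lindeberg's
method for characteristic functions of dependent sums is treated by Bardet,
Doukhan, Lang and Ragache (2008). Our contribution is the observation that,
after the subtraction in \eqref{R}, the classical calculation for independent
summands yields the whole of the dependent estimate of BV.

Section \ref{sec2} contains the notation and two elementary lemmas. Section
\ref{sec3} treats independent summands. The main theorem is proved in Section
\ref{sec4}, which relies on Section \ref{sec2} only, and Section \ref{sec5}
gives an example.

\section{Preliminary results}\label{sec2}

We write $\Law X$, $F_X$ and $f_X$ for the distribution, the distribution
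function and the probability function of $X$. The compound Poisson distribution
$\CP(\lambda,F)$ is that of a sum of a $\Po(\lambda)$ number of terms with
distribution function $F$, all these variables being independent. Empty sums
equal $0$ and empty products equal $1$.

\subsection{Probability metrics and smoothness factors as norms}

For $X,Y\in\mathbb{Z}_+$, let
$\dtv(\Law X,\Law Y):=\frac12\sum_t|f_X(t)-f_Y(t)|$ and
$\|\Delta^2f_X\|_1:=\sum_t|f_X(t)-2f_X(t-1)+f_X(t-2)|$. If $X$ and $Y$ have
equal means and finite second moments, their discrete \emph{Zolotarev distance
of order} $2$ is the finite number
\begin{equation}\label{zeta}
\zeta_2(\Law X,\Law Y):=\sum_{t\in\mathbb{Z}}
\Bigl|\sum_{s\ge t}\bigl(F_X(s)-F_Y(s)\bigr)\Bigr|.
\end{equation}

The real power series $a=\sum_{t\ge0}a_tz^t$ with $\|a\|:=\sum_t|a_t|<\infty$
form a commutative Banach algebra. Thus $\|ab\|\le\|a\|\,\|b\|$,
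$\e^{a+b}=\e^a\e^b$ and $\|\e^a\|\le\e^{\|a\|}$. Every random series below is a
function of finitely many discrete random variables and has integrable norm, so
its expectation is an absolutely convergent sum. Hence $\|Ea\|\le E\|a\|$, and
$E(ab)=Ea\,Eb$ for independent $a$ and $b$. Note that
\[
\|z^X\|=\|Ez^X\|=1\qquad\text{and}\qquad\|z^X-1\|=2\cdot\ind{X\ne0}.
\]
Multiplication by $1-z$ takes differences of coefficients. Division by $1-z$,
understood formally, takes their partial sums.

\begin{lemma}\label{norms}
Whenever the right-hand sides are defined,
\[
\|Ez^X-Ez^Y\|=2\dtv(\Law X,\Law Y),\qquad
\|(1-z)^2Ez^X\|=\|\Delta^2f_X\|_1,
\]
\[
\Bigl\|\frac{Ez^X-Ez^Y}{(1-z)^2}\Bigr\|=\zeta_2(\Law X,\Law Y).
\]
\end{lemma}

\begin{proof}
The first two identities restate the definitions. In the third, the coefficient
of $z^t$ is $\sum_{s\le t}(F_X(s)-F_Y(s))$. This equals
$-\sum_{s>t}(F_X(s)-F_Y(s))$ for every $t\in\mathbb{Z}$, because the sum over
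all $s$ is $EY-EX=0$.
\end{proof}

\begin{remark}
BV express $\zeta_2$ both by \eqref{zeta} and by
$\int|E(X-t)_+-E(Y-t)_+|\,\mathrm{d}t$. The two can differ. The series is the
form used in their smoothing inequality, and hence in their main theorem. That
inequality needs it: if $Ez^X=(1+3z^2)/4$ and $Ez^Y=(3z+z^3)/4$, then $\dtv=1$,
the series is $1/2$ and the integral is $3/8$, so only the series satisfies
their bound $\dtv\le2\zeta_2$.
\end{remark}

\subsection{Compound Poisson generating functions}

From now on, $X_1,\ldots,X_n\in\mathbb{Z}_+$ have finite second moments and
\[
p_i:=P(X_i\ne0),\qquad G_i(x):=P(X_i\le x\mid X_i\ne0),\qquad
\lambda:=\sum_{i=1}^np_i,\qquad F:=\sum_{i=1}^n\frac{p_i}{\lambda}G_i.
\]
Let $N_i\sim\CP(p_i,G_i)$ be independent of one another and of
$(X_1,\ldots,X_n)$, with $N_i=0$ if $p_i=0$. Then $EN_i=EX_i$ and
$\sum_iN_i\sim\CP(\lambda,F)$. We set $X_i=N_i=p_i=0$ for $i\le0$ and write
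\[
\varphi_i:=Ez^{X_i},\qquad\psi_i:=Ez^{N_i}=\e^{\varphi_i-1}.
\]
The symbols $X_{a,b}$, $N_{a,b}$ and $p_{a,b}$ denote sums over the indices
$a,\ldots,b$, and $\psi_{a,b}:=\prod_{j=a}^b\psi_j=Ez^{N_{a,b}}$. The following
estimates are classical.

\begin{lemma}\label{one}
For every $i$,
\[
\|\psi_i^{-1}\|\le\e^{2p_i},\qquad\|\psi_i-1\|\le2p_i,\qquad
\|\varphi_i-\psi_i\|\le2p_i^2,\qquad
\Bigl\|\frac{\varphi_i-\psi_i}{(1-z)^2}\Bigr\|\le\frac12(EX_i)^2.
\]
\end{lemma}

\begin{proof}
The series $u:=\varphi_i-1$ has norm $2p_i$, and
$u/(1-z)=-\sum_{t\ge0}P(X_i>t)z^t$ has norm $EX_i$. For $s\ge0$, the series
$\e^{su}$ is the generating function of $\CP(sp_i,G_i)$ and so has norm $1$. It
remains to take norms in
\[
\psi_i^{-1}=\e^{-u},\qquad\psi_i-1=u\int_0^1\e^{su}\,\mathrm{d}s,\qquad
\psi_i-\varphi_i=\e^u-1-u=u^2\int_0^1(1-s)\e^{su}\,\mathrm{d}s.\qedhere
\]
\end{proof}

Finally, let $d_j:=\dtv(\Law X_{1,j},\Law N_{1,j})$, so that $d_n$ is the
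distance to be estimated. Whatever the dependence among the $X_i$, Lindeberg's
decomposition is the telescoping sum
\begin{equation}\label{tele}
Ez^{X_{1,j}}-\psi_{1,j}=\sum_{i=1}^j\psi_{i+1,j}T_i,\qquad
T_i:=E\bigl(z^{X_{1,i-1}}(z^{X_i}-\psi_i)\bigr).
\end{equation}
Its left-hand side has norm $2d_j$.

\section{Compound Poisson approximation for independent summands}\label{sec3}

Our bounds contain $\e^{2x}$ where those of BV contain
$(1-2(1-\e^{-x}))^{-1}$. Since $1-2(1-\e^{-x})=\e^{-2x}-(1-\e^{-x})^2$, we have
\begin{equation}\label{const}
\e^{2x}\le\frac1{1-2(1-\e^{-x})},\qquad0\le x<\log2.
\end{equation}
The next result therefore contains Theorem 9 of BV, in which every $p_i$ is
assumed to be less than $\log2$.

\begin{theorem}\label{indep}
If $X_1,\ldots,X_n$ are independent, then
\[
\dtv\Bigl(\Law\sum_{i=1}^nX_i,\CP(\lambda,F)\Bigr)\le
\Bigl(\sum_{i=1}^np_i^2\Bigr)^2
+\frac14\|\Delta^2f_{\CP(\lambda,F)}\|_1\sum_{i=1}^n\e^{2p_i}(EX_i)^2.
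\]
\end{theorem}

\begin{proof}
Here $T_i=(\varphi_i-\psi_i)Ez^{X_{1,i-1}}$, so \eqref{tele} and Lemma
\ref{one} give $d_j\le\sum_{i\le j}p_i^2$. Moreover,
\[
\psi_{i+1,n}T_i=\psi_{i+1,n}(Ez^{X_{1,i-1}}-\psi_{1,i-1})(\varphi_i-\psi_i)
+\psi_i^{-1}\cdot(1-z)^2\psi_{1,n}\cdot\frac{\varphi_i-\psi_i}{(1-z)^2}.
\]
By Lemmas \ref{norms} and \ref{one}, this has norm at most
$4p_i^2\sum_{j<i}p_j^2+\frac12\e^{2p_i}\|\Delta^2f_{\CP(\lambda,F)}\|_1(EX_i)^2$.
Sum over $i$ and divide by $2$.
\end{proof}

\section{Compound Poisson approximation for $k$-dependent summands}\label{sec4}

We call $X_1,\ldots,X_n$ \emph{$k$-dependent} if $(X_1,\ldots,X_j)$ is
independent of $(X_{j+k},\ldots,X_n)$ for every $j$. As in BV, independence is
the case $k=1$. Every sequence of the form \eqref{block} is $k$-dependent, so
inequality \eqref{BV} below contains Theorem 11 of BV, with the same constants.

\begin{theorem}\label{main}
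Let $X_1,\ldots,X_n\in\mathbb{Z}_+$ be $k$-dependent with finite second
moments. Put $m_i:=p_{i-3k+3,i}$ and
\begin{align*}
\eta_i&:=\zeta_2\bigl(\Law X_{i-2k+2,i},\,\Law(X_{i-2k+2,i-1}+N_i)\bigr),\\
\varepsilon_i&:=2P(X_{i-k+1,i-1}\ne0,\,X_i\ne0)+2p_i\,p_{i-k+1,i-1}+p_i^2,\\
C_n&:=2\sum_{i=1}^n(d_{i-3k+2}+p_{i-3k+3,i-2k+1})\,\varepsilon_i.
\end{align*}
Then
\begin{equation}\label{new}
\dtv\Bigl(\Law\sum_{i=1}^nX_i,\CP(\lambda,F)\Bigr)\le
C_n+\frac12\|\Delta^2f_{\CP(\lambda,F)}\|_1\sum_{i=1}^n\e^{2m_i}\eta_i.
\end{equation}
In particular, if $m:=\max_im_i<\log2$, then
\begin{equation}\label{BV}
\dtv\Bigl(\Law\sum_{i=1}^nX_i,\CP(\lambda,F)\Bigr)\le
C_n+\frac{\|\Delta^2f_{\CP(\lambda,F)}\|_1}{2(1-2(1-\e^{-m}))}\sum_{i=1}^n\eta_i.
\end{equation}
\end{theorem}

\begin{proof}
Fix $i$, let $a:=i-3k+2$ and cut $X_{1,i-1}$ into the four blocks
\[
S:=X_{1,a},\qquad U:=X_{a+1,i-2k+1},\qquad V:=X_{i-2k+2,i-k},\qquad
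W:=X_{i-k+1,i-1}.
\]
Each of $U,V,W$ has $k-1$ summands. Hence, in the list $S,U,V,W,X_i$, the
entries to the left of any one of these three are jointly independent of the
entries to its right. Define
\begin{equation}\label{R}
R:=z^W(z^{X_i}-\psi_i)-(z^{X_i}-\varphi_i)
=(z^W-1)(z^{X_i}-\psi_i)+(\varphi_i-\psi_i).
\end{equation}
The subtracted term $z^{X_i}-\varphi_i$ has mean zero and is independent of
$(S,U,V)$, so the first form of $R$ gives
\begin{equation}\label{means}
T_i=E(z^{S+U+V}R),\qquad E(z^VR)=Ez^{V+W+X_i}-Ez^{V+W+N_i}.
\end{equation}
By Lemma \ref{one}, $\|z^{X_i}-\psi_i\|\le2\cdot\ind{X_i\ne0}+2p_i$, and the
second form gives
\begin{equation}\label{small}
E\|R\|\le4P(W\ne0,X_i\ne0)+4p_iP(W\ne0)+2p_i^2\le2\varepsilon_i.
\end{equation}

Since $S$ is independent of $z^VR$, the first identity in \eqref{means} can be
written as
\[
T_i=E\bigl(z^{S+V}(z^U-1)R\bigr)+(Ez^S-\psi_{1,a})E(z^VR)+\psi_{1,a}E(z^VR).
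\]
The first term has norm at most $2P(U\ne0)E\|R\|$, because $U$ is independent
of $R$. The second has norm at most $2d_aE\|R\|$. The third, multiplied by
$\psi_{i+1,n}$, equals
\[
\psi_{a+1,i}^{-1}\cdot(1-z)^2\psi_{1,n}\cdot\frac{E(z^VR)}{(1-z)^2}.
\]
By Lemmas \ref{norms} and \ref{one} and the second identity in \eqref{means},
these three factors have norms at most $\e^{2m_i}$,
$\|\Delta^2f_{\CP(\lambda,F)}\|_1$ and $\eta_i$, respectively. Using
\eqref{small} and $\|\psi_{i+1,n}\|=1$, we obtain
\[
\|\psi_{i+1,n}T_i\|\le4(d_a+p_{a+1,i-2k+1})\varepsilon_i
+\e^{2m_i}\|\Delta^2f_{\CP(\lambda,F)}\|_1\,\eta_i.
\]
Summing over $i$ as in \eqref{tele} and dividing by $2$ proves \eqref{new}.
Inequality \eqref{BV} follows by \eqref{const}.
\end{proof}

\begin{remark}
The series $z^W(z^{X_i}-\psi_i)$ is small to second order only after the
cancellation that occurs in its expectation. That cancellation has to be
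carried out before the rarity of $\{U\ne0\}$ can be used. BV achieve this by
coupling $N_i$ with $X_i$ conditionally on the preceding $X_j$ and $Z_j$; here
the subtraction in \eqref{R} does it. The work of the coupling inequality of
Boutsikas (2006) is done by the fact that a product vanishes when one of its
factors does. The condition $m<\log2$ is unnecessary because an exponential is
always invertible.
\end{remark}

\begin{remark}
The hypothesis of $k$-dependence is strictly weaker than \eqref{block}. For
example, take the distribution of Popescu and Rohrlich (1994), in which
$X_1,X_2,X_4$ are independent fair bits and $X_3=(X_2+X_1X_4)\bmod2$. This
sequence is $2$-dependent. If it satisfied \eqref{block} with $k=2$, then,
given $Z_3$, the pairs $(X_1,X_2)$ and $(X_3,X_4)$ would be independent and
$X_1,X_4$ would still be fair. There would then be functions $g,h$ with
$g(x)+h(y)\equiv xy\pmod 2$ for all $x,y\in\{0,1\}$, and adding the four
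congruences gives $0\equiv1$. For the corresponding question about stationary
processes, see Burton, Goulet and Meester (1993).
\end{remark}

The same formulas bound $d_j$ and $\eta_i$ by quantities that are easier to
compute. Recall that $X$ and $Y$ are \emph{positively} (\emph{negatively})
\emph{quadrant dependent} if $\Cov(\ind{Y>s},\ind{X>t})$ is non-negative
(non-positive) for all $s,t$.

\begin{corollary}\label{cor}
\textup{(a)} Under the assumptions of Theorem \ref{main},
\[
d_j\le\sum_{i=1}^j\varepsilon_i,\qquad
\eta_i\le\sum_{j=i-k+1}^{i-1}\bigl(E(X_iX_j)+EX_i\,EX_j\bigr)+\frac12(EX_i)^2.
\]
\textup{(b)} Suppose also that $X_{l,i-1}$ and $X_i$ are positively or
negatively quadrant dependent whenever $l<i$. Then
\[
d_j\le2\sum_{i=1}^j\gamma_i,\qquad
\eta_i\le\gamma_i:=\sum_{j=i-k+1}^{i-1}|\Cov(X_i,X_j)|+\frac12(EX_i)^2.
\]
\end{corollary}

\begin{proof}
(a) By \eqref{means} and \eqref{small}, $\|T_i\|\le2\varepsilon_i$, so
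\eqref{tele} gives the first bound. Next,
$(1-z^x)/(1-z)=\sum_{t\ge0}\ind{x>t}z^t$ has norm $x$, and $(1-\psi_i)/(1-z)$
has norm $EN_i=EX_i$. The second form of $R$ and Lemma \ref{one} therefore give
\[
\eta_i\le E\|R/(1-z)^2\|\le E\bigl(W(X_i+EX_i)\bigr)+\tfrac12(EX_i)^2.
\]

(b) For $Y:=X_{l,i-1}$, the same expansion of $(1-z^x)/(1-z)$ yields
\[
\frac{E\bigl(z^Y(z^{X_i}-\psi_i)\bigr)}{(1-z)^2}
=\sum_{s,t\ge0}\Cov(\ind{Y>s},\ind{X_i>t})z^{s+t}
+\frac{\varphi_i-\psi_i}{(1-z)^2}\,Ez^Y.
\]
The covariances have a common sign and add up to $\Cov(Y,X_i)$ (Hoeffding's
identity). By $k$-dependence and Lemma \ref{one}, the right-hand side thus has
norm at most $\gamma_i$. The choice $l=i-2k+2$ gives $\eta_i\le\gamma_i$. The
choice $l=1$ gives $\|T_i\|\le\|(1-z)^2\|\gamma_i=4\gamma_i$, and \eqref{tele}
completes the proof.
\end{proof}

Inserting these estimates in \eqref{BV}, with a union bound for the probability
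in $\varepsilon_i$, gives both parts of Corollary 12 of BV.

\section{An illustrating application}\label{sec5}

We return to the overlapping runs considered in Section 5.1 of BV. Let
$Z_1,Z_2,\ldots$ be independent Bernoulli trials with success probability
$p=1-q\in(0,1)$, and let $X_i:=Z_i\cdots Z_{i+k-1}$. Then $X_{1,n}$ counts the
runs of $k$ successes in $n+k-1$ trials, and $\CP(\lambda,F)=\Po(\lambda)$ with
$\lambda=np^k$.

The event $\{X_{i-k+1,i-1}\ne0,X_i\ne0\}$ forces $Z_{i-1}=\cdots=Z_{i+k-1}=1$.
Hence $\varepsilon_i\le\theta p^k$, where $\theta:=2p+(2k-1)p^k$, and Corollary
\ref{cor}(a) gives $d_{i-3k+2}\le(i-1)\theta p^k$. Conditioning on $X_i=1$ sets
$k$ trials equal to $1$ and leaves the law of the others unchanged, so
$X_{l,i-1}$ and $X_i$ are positively quadrant dependent. Corollary \ref{cor}(b)
then gives $\eta_i\le\sum_{r=1}^{k-1}p^{k+r}+\frac12p^{2k}\le p^{k+1}/q$. Since
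$m_i\le(3k-2)p^k$, Theorem \ref{main} yields
\[
\dtv\Bigl(\Law\sum_{i=1}^nX_i,\Po(\lambda)\Bigr)\le
\lambda\theta\bigl(\lambda\theta+2(k-1)p^k\bigr)
+\frac{\lambda p}{2q}\,\e^{(6k-4)p^k}\|\Delta^2f_{\Po(\lambda)}\|_1
\]
for all $n$, $k$ and $p$. As $p\to0$ with $k\ge2$ fixed and $\lambda$ tending
to a positive limit, this has the same leading term as the bound of BV.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Barbour, A.D., Chen, L.H.Y. and Loh, W.-L. (1992). Compound Poisson
approximation for nonnegative random variables via Stein's method.
\emph{Ann. Probab.} \textbf{20} 1843--1866.

Barbour, A.D. and Chryssaphinou, O. (2001). Compound Poisson approximation: A
user's guide. \emph{Ann. Appl. Probab.} \textbf{11} 964--1002.

Bardet, J.-M., Doukhan, P., Lang, G. and Ragache, N. (2008). Dependent
Lindeberg central limit theorem and some applications. \emph{ESAIM Probab.
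Stat.} \textbf{12} 154--172.

Boutsikas, M.V. (2006). Compound Poisson process approximation for locally
dependent real-valued random variables via a new coupling inequality.
\emph{Bernoulli} \textbf{12} 501--514.

Boutsikas, M.V. and Vaggelatou, E. (2010). A new method for obtaining sharp
compound Poisson approximation error estimates for sums of locally dependent
random variables. \emph{Bernoulli} \textbf{16} 301--330. arXiv:1010.1625.

Burton, R.M., Goulet, M. and Meester, R. (1993). On 1-dependent processes and
$k$-block factors. \emph{Ann. Probab.} \textbf{21} 2157--2168.

\v{C}ekanavi\v{c}ius, V. and Novak, S.Y. (2022). Compound Poisson
approximation. \emph{Probab. Surv.} \textbf{19} 271--350.

\v{C}ekanavi\v{c}ius, V. and Vellaisamy, P. (2015). Discrete approximations for
sums of $m$-dependent random variables. \emph{ALEA Lat. Am. J. Probab. Math.
Stat.} \textbf{12} 765--792. arXiv:1301.7196.

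Deheuvels, P. and Pfeifer, D. (1986). A semigroup approach to Poisson
approximation. \emph{Ann. Probab.} \textbf{14} 663--676.

Heinrich, L. (1982). A method for the derivation of limit theorems for sums of
$m$-dependent random variables. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{60}
501--515.

Kerstan, J. (1964). Verallgemeinerung eines Satzes von Prochorow und Le Cam.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{2} 173--179.

Le Cam, L. (1960). An approximation theorem for the Poisson binomial
distribution. \emph{Pacific J. Math.} \textbf{10} 1181--1197.

Popescu, S. and Rohrlich, D. (1994). Quantum nonlocality as an axiom.
\emph{Found. Phys.} \textbf{24} 379--385.

Roos, B. (2017). Refined total variation bounds in the multivariate and
compound Poisson approximation. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}
\textbf{14} 337--360. arXiv:1509.04167.

\endgroup
\end{document}
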